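\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\usepackage{hyperref}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}

\title{Self-mapping degrees of arbitrary products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D(M)$ be the set of degrees of self-maps of a closed oriented manifold $M$. We prove that, for all $M$ and $N$, every element of $D(M\times N)$ has a power in $D(M)\cdot D(N)$. Nilmanifolds show that the exponent has no universal bound. We also prove that $D(M\times N)=D(M)\cdot D(N)$ if the rational cohomology rings of $M$ and $N$ have no common tensor factor, and that this equality holds up to sign, for every $N$, if $M$ is not dominated by products. As a further application, the product of two strongly chiral manifolds is strongly chiral as soon as one of them has non-zero Euler characteristic.
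\end{abstract}

\maketitle

\section{Introduction}

All manifolds in this paper are closed, connected, oriented and of positive dimension, and (co)homology has rational coefficients unless stated otherwise. For a manifold $M$, put
\[
D(M):=\{\deg f \mid f\colon M\longrightarrow M \text{ continuous}\}.
\]
One calls $M$ {\em strongly chiral} if $-1\notin D(M)$. Products of maps give an inclusion
\begin{equation}\label{eq:incl}
D(M)\cdot D(N)\subseteq D(M\times N),
\end{equation}
where the left side consists of all products of an element of $D(M)$ and an element of $D(N)$. Neofytidis~\cite[Theorem 1.4]{Neo} proved that (\ref{eq:incl}) is an equality under the following two assumptions, in which $m=\dim M$:
\begin{itemize}
\item[(A)] $M$ is not {\em dominated by products}, that is, it receives no map of non-zero degree from a product of two manifolds;
\item[(B)] every map $N\longrightarrow M$ induces zero on $H^m(M)$.
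\end{itemize}
Before that, M\"ullner~\cite[Section 3]{Mue} had studied the degree $-1$ when one factor is a rational homology sphere. The product formula was later extended to maps between different products by Neofytidis, Wang and Wang~\cite[Theorem 4.6]{NWW}, and to several factors by Costoya, Mu\~noz, Valverde-Morales and Viruel~\cite[Section 4]{CMVV}. These extensions keep assumptions of both types, which prevent a map from mixing the factors. In general, mixing happens in two ways.

\begin{ex}\label{ex:swap}
A map can exchange factors. If $M$ is strongly chiral and $m$ is odd, then the flip of $M\times M$ has degree $-1\notin D(M)\cdot D(M)$; see~\cite[Example 1.2]{Neo}.
\end{ex}

\begin{ex}\label{ex:torus}
A map can add one factor to the other. Consider the self-map of $S^1\times S^1$ of degree $2$ given by $\left(\begin{smallmatrix}3&1\\1&1\end{smallmatrix}\right)$. All powers of this matrix have positive entries. Hence the degree of an iterate is never the product of the degrees of its two diagonal components.
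\end{ex}

We are thus led to the following question:

\medskip
{\em What remains of the product formula when nothing is assumed about $M$ and $N$?}
\medskip

Our main result says that it always holds up to powers.

\begin{thm}\label{t:main}
Let $M$ and $N$ be any two manifolds. For every $d\in D(M\times N)$ there is an integer $k\geq1$ such that $d^k\in D(M)\cdot D(N)$.
\end{thm}

There is no restriction on the fundamental groups, and by induction the statement extends to any finite number of factors. Example \ref{ex:swap} might suggest that only a sign can be lost, or that $k=2$ is always enough. In fact, no bound on $k$ works for all manifolds.

\begin{thm}\label{t:sharp}
For every $s\geq1$ there are nilmanifolds $M$, $N$ and a degree $d\in D(M\times N)$ such that $\pm d^k\notin D(M)\cdot D(N)$ for all $1\leq k\leq s$.
\end{thm}

The exponent can be controlled under conditions on the cohomology rings alone. A {\em factor} of $M$ is a graded algebra $R$ such that $H^*(M)\cong R\otimes R'$ for some graded algebra $R'$. Its {\em dimension} is its top non-zero degree, and it is {\em trivial} if $R=\Q$.

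\begin{thm}\label{t:factors}
Let $M$ and $N$ be manifolds.
\begin{itemize}
\item[(a)] If they have no non-trivial common factor, then $D(M\times N)=D(M)\cdot D(N)$.
\item[(b)] If they have no common factor of odd dimension, then there is a $k_0$ such that $d^k\in D(M)\cdot D(N)$ for all $d\in D(M\times N)$ and all $k\geq k_0$.
\end{itemize}
\end{thm}

Under assumption (A), dropping (B) costs at most the sign seen in Example \ref{ex:swap}. The next statement contains~\cite[Theorem 1.4]{Neo}.

\begin{thm}\label{t:nondom}
Suppose that the $m$-manifold $M$ is not dominated by products. Then, for every manifold $N$,
\[
D(M\times N)\subseteq \bigl(D(M)\cdot D(N)\bigr)\cup(-1)^mD(N).
\]
Moreover, $D(M\times N)=D(M)\cdot D(N)$ if $m$ is even, or $-1\in D(M)\cup D(N)$, or {\rm(B)} holds.
\end{thm}

Problems (ii) and (iii) in the introduction of~\cite{Neo} concern the degree $-1$ and the prime divisors of degrees. For products they were treated in~\cite[Corollary 1.5]{Neo}, assuming (A) and (B). We obtain the following.

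\begin{cor}\label{c:main}
Let $M$ and $N$ be manifolds.
\begin{itemize}
\item[(a)] A prime divides a non-zero element of $D(M\times N)$ if and only if it divides a non-zero element of $D(M)\cup D(N)$.
\item[(b)] Suppose that $M$ and $N$ have no common factor of odd dimension, which is the case if $\chi(M)\neq0$. Then $-1\in D(M\times N)$ if and only if $-1\in D(M)\cup D(N)$.
\end{itemize}
\end{cor}

The main difficulty in Theorem \ref{t:main} is the mixing of Example \ref{ex:torus}, since it forces us to construct new self-maps of $M$ and $N$ with prescribed degrees. We show that the homology classes responsible for it come from a product of odd-dimensional spheres, whatever the fundamental group is (Proposition \ref{p:spheres}). This lets us change the action of a self-map within a congruence class, and an arithmetic argument then produces an exact power of $d$. We do not know whether, for every fixed pair $M,N$, the exponent can be chosen independently of $d$.

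\begin{rem}
Several of our tools have precedents. The link between maps $X\times Y\longrightarrow X$, derivations and odd spheres goes back to Gottlieb~\cite{Got} and Oprea~\cite{Op}, for maps that restrict to the identity of $X$. We adapt the proof of the nilpotency of function spaces from~\cite[Chapter II]{HMR}. Passing to an iterate with non-degenerate diagonal components appears, for projective varieties, in work of Sano~\cite[Section 4]{Sano}. The use of Fitting's lemma in Lemma \ref{l:exchange} is standard in Krull--Schmidt theory; for tensor factorizations of local algebras see Horst~\cite{Ho} and Sakurai~\cite{Sak}. The hypothesis of Theorem \ref{t:factors}(a) is the analogue of the one used in~\cite{BCM} for automorphisms of products of finite groups.
\end{rem}

\section{Proofs}

Manifolds have the homotopy type of finite complexes. We give them base points $*$ and assume that maps are based, which does not change the sets of degrees. Homomorphisms between graded groups preserve the grading, unless they are derivations.

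\subsection{Primitive classes and degrees}

A self-map of non-zero degree is invertible in cohomology, and we will need its inverse. Let $\mathcal A$ be the opposite of the category of finite-dimensional connected graded-commutative $\Q$-algebras. We write $H^*(X)$ for the algebra of an object $X$, and we view a manifold as an object through its cohomology ring. The words {\em morphism}, {\em endomorphism} and {\em automorphism}, applied to manifolds, refer to $\mathcal A$, whereas a {\em map} between spaces is continuous. The tensor product is the product in $\mathcal A$, and $\Q$ is a zero object $*$. So morphisms can be defined by formulas in variables, just as maps are.

Let $P(X)$ be the graded dual of $H^+(X)/H^+(X)^2$. For a manifold, this is the space of primitive homology classes. The integral classes in it form a lattice $\Lambda(X)$, which is a direct summand of $H_*(X;\Z)/\text{torsion}$. We use the following elementary facts.
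\begin{itemize}
\item[(P1)] $P$ is a covariant functor on $\mathcal A$, and $P(X\times Y)=P(X)\oplus P(Y)$.
\item[(P2)] If $P(\phi)$ is injective, then $\phi^*$ is surjective. Hence, by Poincar\'e duality, an endomorphism $\phi$ of a manifold has non-zero degree if and only if it is an automorphism, if and only if $P(\phi)$ is invertible.
\item[(P3)] If $G$ is an invertible operator on a $q$-dimensional rational vector space, then any $q$ consecutive powers of $G$ span $\Q[G]=\Q[G,G^{-1}]$.
\end{itemize}

A {\em derivation of degree $-i$} of $H^*(X)$, where $i\geq1$, is a linear operator $\theta$ that lowers degrees by $i$ and satisfies $\theta(xy)=\theta(x)y+(-1)^{i|x|}x\theta(y)$. Its restriction $H^i(X)\longrightarrow\Q$ vanishes on decomposables, and so belongs to $P_i(X)$. These restrictions form a subspace $Z_i(X)$, and we put $Z(X)=\bigoplus_iZ_i(X)$. Automorphisms preserve $Z(X)$. Moreover, $Z(X\times Y)=Z(X)\oplus Z(Y)$: a derivation of one factor extends to the tensor product, and a derivation of the tensor product gives one of each factor by restriction and projection.

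\begin{lem}\label{l:Z}
Let $X$ be a manifold.
\begin{itemize}
\item[(a)] If $Z_i(X)\neq0$, then $i$ is odd and $H^*(S^i)$ is a factor of $X$.
\item[(b)] If $\mu\colon X\times Y\longrightarrow X$ is a morphism and $g=\mu(-,*)$ is an automorphism, then $P(\mu(*,-))$ has image in $Z(X)$.
\item[(c)] If $\phi$ is an automorphism and $\psi$ an endomorphism of $X$, and $P(\psi)-P(\phi)$ has image in $Z(X)$, then
$\deg\psi=\deg\phi\cdot\det P(\psi)/\det P(\phi)$.
\end{itemize}
\end{lem}

\begin{proof}
Write $H=H^*(X)$, and let $\omega$ be its top class.

(a) Choose a derivation $\theta$ and $v\in H^i$ with $\theta(v)=1$. If $i$ were even, then $\theta(v^j)=jv^{j-1}$ would show that $v$ is not nilpotent. So $i$ is odd and $v^2=0$. Let $w$ generate $H^i(S^i)$. The formula $x\mapsto1\otimes\bar x+w\otimes\overline{\theta(x)}$ defines an algebra homomorphism $H\longrightarrow H^*(S^i)\otimes H/vH$. It sends $v$ to $w\otimes1$ and is surjective modulo $w$, so it is surjective. It is bijective, because $v^2=0$ gives $\dim_\Q H\leq2\dim_\Q H/vH$.

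(b) Regard $\mu^*$ as taking values in $H^*(Y)\otimes H$. For $\xi\in P_i(Y)$, the operator
\begin{equation}\label{eq:theta}
\theta=(g^*)^{-1}\circ(\xi\otimes\id)\circ\mu^*
\end{equation}
is a derivation of degree $-i$, since $\xi$ vanishes on decomposables. Its restriction to $H^i$ is the image of $\xi$ under $P(\mu(*,-))$.

(c) Composing with $\phi^{-1}$, we may assume that $\phi=\id$. By (P2), we may also assume that $P(\psi)$ is invertible. Let $z\in Z_i(X)$ come from a derivation $\theta$, with $i$ odd, and let $v\in H^i$. Since $v^2=0$, the formula $x\mapsto x+v\theta(x)$ defines an algebra endomorphism of $H$. It acts on $P(X)$ by $\xi\mapsto\xi+\xi(v)z$, with determinant $1+z(v)$. Its degree is also $1+z(v)$, because $0=\theta(v\omega)=z(v)\omega-v\theta(\omega)$.

Extend a homogeneous basis of $Z(X)$ to one of $P(X)$. The operators just constructed include all graded row operations that rescale a row belonging to $Z(X)$, or add to it a multiple of another row. As $P(\psi)$ is the identity modulo $Z(X)$, such operations reduce it to the identity. It remains to treat the case $P(\psi)=1$. Then $\psi^*$ is the identity on each $(H^+)^j/(H^+)^{j+1}$, so it is unipotent and $\deg\psi=1$.
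\end{proof}

For an endomorphism $f=(f_M,f_N)$ of $M\times N$ we always write
\[
a=f_M(-,*),\quad b=f_M(*,-),\quad c=f_N(-,*),\quad e=f_N(*,-),\qquad
F=P(f)=\begin{pmatrix}A&B\\C&E\end{pmatrix},
\]
so that $A,B,C,E$ are induced by $a,b,c,e$. Suppose that $A$ and $E$ are invertible. By Lemma \ref{l:Z}(b), $B$ has image in $Z(M)$ and $C$ has image in $Z(N)$. Comparing $f$ with $a\times e$ in Lemma \ref{l:Z}(c), we get
\begin{equation}\label{eq:det}
\deg f=\deg a\cdot\deg e\cdot\frac{\det F}{\det A\det E}=\deg a\cdot\deg e\cdot\det(1-A^{-1}BE^{-1}C).
\end{equation}

\subsection{Realization of primitive classes by spheres}

Call a map of manifolds $\beta\colon Y\longrightarrow X$ {\em central} if there is a map $\mu\colon X\times Y\longrightarrow X$ such that $\mu(*,-)=\beta$ and $g=\mu(-,*)$ has non-zero degree. We call $g$ an {\em axis} of $\beta$. A central map stays central after precomposition with any map, and after postcomposition with a self-map of non-zero degree. Let $I(X)\subseteq\End P(X)$ be the linear span of the operators $P(\beta)$, where $\beta$ runs over the central self-maps of $X$. It is closed under multiplication. Put
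\[
W(X):=\bigcap_{j\geq1}I(X)^jP(X).
\]

\begin{prop}\label{p:spheres}
For every manifold $X$ there are a finite, possibly empty, product $T$ of odd-dimensional spheres and a map $\tau\colon T\longrightarrow X$ such that $W(X)\subseteq\tau_*P(T)$.
\end{prop}

A rational homology class is {\em spherical} if it lies in the span of the Hurewicz image. We write $\Map(Y,X;g)$ for the component of $g$ in the space of unbased maps, and we replace spaces by CW models where necessary. We use three classical results.
\begin{itemize}
\item (Bousfield~\cite{Bou}) There is a natural rational homology equivalence $\eta\colon X\longrightarrow X_\Q$, defined for all spaces, such that $\Map(-,X_\Q)$ turns rational homology equivalences into weak equivalences. If $X$ is nilpotent, then $\eta$ induces $\pi_i(X)\otimes\Q\cong\pi_i(X_\Q)$ for $i\geq2$.
\item (Milnor--Moore~\cite[Appendix]{MM}) In a path-connected topological monoid, every primitive rational homology class is spherical.
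\item (Serre~\cite[Chapter V]{Ser}) If $K$ is a finite complex, $i$ is odd and $v\in H^i(K;\Z)$, then some non-zero multiple of $v$ is the pull-back of the generator under a map $K\longrightarrow S^i$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{p:spheres}]
Write $I=I(X)$, $\pi=\pi_1(X)$ and $H=H_1(X;\Z)$. The first two steps serve to remove the fundamental group.

\smallskip
{\em Step 1. In degrees $\geq2$, every element of $I$ is a linear combination of operators induced by self-maps that are zero on $H$.}

Let $\beta$ be a central self-map, with $\mu$ and $g$ as above, and put $G=P(g)$. For self-maps $\phi_0,\dots,\phi_n$ of $X$, the map
\[
\beta'(x)=\mu(\cdots\mu(\mu(*,\phi_n(x)),\phi_{n-1}(x))\cdots,\phi_0(x))
\]
induces $\sum_jg_*^j\beta_*\phi_{j*}$, both on $H$ and on $P(X)$.

Let $h_0,\dots,h_{q-1}$ be a basis of a complement to the torsion of $H$, and let $J_\nu=\{\nu q,\dots,\nu q+q-1\}$. By (P3), the elements $g_*^j\beta_*h_\nu$ with $j\in J_\nu$ generate a subgroup of finite index in $\Z[g_*]\beta_*h_\nu$, where $\Z[g_*]\subseteq\End H$. Let $L\geq1$ be a multiple of these indices and of the order of the torsion of $H$. Choose a prime $\ell\nmid L\det G$. Then choose $t>q^2$ such that $g_*^t$ is idempotent in the finite ring $\Z[g_*]/L\Z[g_*]$, and $G^t\equiv1\pmod\ell$ on $\Lambda(X)$. For the polynomial $Q(z)=z^t+z^{2t}+\dots+z^{Lt}$ we have $Q(g_*)\in L\Z[g_*]$, while $Q(G)\equiv L\pmod\ell$ is invertible over $\Q$. Hence $Q(g_*)\beta_*$ kills the torsion of $H$, and there are integers $n_j$ with
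\[
Q(g_*)\beta_*h_\nu+\sum_{j\in J_\nu}n_jg_*^j\beta_*h_\nu=0\qquad(0\leq\nu<q).
\]
Take $\phi_j=\id$ for $j=t,2t,\dots,Lt$. For $j\in J_\nu$, let $\phi_j$ be a composite $X\longrightarrow S^1\longrightarrow X$ that sends $h_\nu$ to $n_jh_\nu$ and kills the other basis elements. Let the remaining $\phi_j$ be constant. Then $\beta'$ is zero on $H$, and $P(\beta')=Q(G)P(\beta)$ in degrees $\geq2$. Since $Q(G)^{-1}\in\Q[G]$, in those degrees $P(\beta)$ is a linear combination of the $P(g^j\beta')$.

\smallskip
{\em Step 2. $I^2$ is spanned by operators induced by central self-maps with abelian image in $\pi$.}

Let $\beta$ and $\gamma$ be central self-maps, and let $g$ be an axis of $\beta$. The group $\Gamma=\gamma_*\pi$ commutes with the image of $\pi$ under an axis of $\gamma$, and that image has finite index. So the center $\Gamma_0$ of $\Gamma$ has finite index in $\Gamma$. The decreasing sequence of subgroups $(\gamma g^j)_*\pi\cdot\Gamma_0$ is therefore constant for $j\geq j_0$. Now $(\gamma g^j\beta)_*\pi$ commutes with $(\gamma g^{j+1})_*\pi$ and with $\Gamma_0$. For $j\geq j_0$ it thus commutes with $(\gamma g^j)_*\pi$, which contains it, and so it is abelian. By (P3), $P(\gamma)P(\beta)$ is a linear combination of the $P(\gamma g^j\beta)$ with $j\geq j_0$.

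\smallskip
{\em Step 3. A central self-map $\gamma$ that is trivial on $\pi$ factors through a nilpotent space.}

Let $g$ be an axis. By adjunction, $\gamma$ factors through the evaluation $\Map(X,X;g)\longrightarrow X$ at the base point. Since $\gamma$ is trivial on $\pi$, it factors through the cover of $\Map(X,X;g)$ that corresponds to the kernel of the evaluation on fundamental groups. We show that this cover is nilpotent.

Replace the source $X$ by a finite complex with one vertex. For a subcomplex $K$, put $Y_K=\Map(K,X)$, based at $g|_K$, and $\Pi_K=\ker(\pi_1Y_K\longrightarrow\pi)$. We claim that $\Pi_K$ is nilpotent and acts nilpotently on $\pi_iY_K$ for $i\geq2$. If $K$ is the vertex, then $\Pi_K$ is trivial. If $K'=K\cup D^n$, then the fibration $Y_{K'}\longrightarrow Y_K$ is pulled back from $\Map(D^n,X)\longrightarrow\Map(S^{n-1},X)$. Let $\Phi$ be its fiber. By naturality, the action of $\pi_1Y_{K'}$ on $\pi_i\Phi$ factors through $\pi_1\Map(D^n,X)\cong\pi$, by evaluation at a point of $K'$. As $K'$ is connected, $\Pi_{K'}$ acts trivially. The sequences
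\[
\pi_i\Phi\longrightarrow\pi_iY_{K'}\longrightarrow\pi_iY_K\qquad(i\geq1)
\]
are exact and $\pi_1Y_{K'}$-equivariant. Hence $\Pi_{K'}\longrightarrow\Pi_K$ has central kernel, and the claim for $K'$ follows from the claim for $K$.

\smallskip
{\em Step 4. All classes in $I^4P(X)$ are spherical.}

In degree one every class is spherical. In degrees $\geq2$, Steps 1 and 2 show that $I^3=I^2\cdot I$ lies in the span of the $P(\gamma)$ with $\gamma$ central and trivial on $\pi$. So it suffices to consider $\gamma_*\beta_*\xi$, where $\gamma$ is such a map, $\beta$ is central with axis $g$, and $\xi\in P_i(X)$ with $i\geq2$.

The map $\eta\beta$ factors through $\Map(X,X_\Q;\eta g)$. Since $\eta g$ is a rational homology equivalence, this space is weakly equivalent to the monoid $\Map(X_\Q,X_\Q;\id)$. By the Milnor--Moore theorem, $\eta_*\beta_*\xi$ is spherical in $X_\Q$. By Step 3, $\gamma$ factors through a map $\lambda\colon X\longrightarrow Y$ with $Y$ nilpotent. By naturality, the image of $\lambda_*\beta_*\xi$ in $Y_\Q$ is spherical. As $Y$ is nilpotent, $\lambda_*\beta_*\xi$ is spherical in $Y$. Hence $\gamma_*\beta_*\xi$ is spherical in $X$.

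\smallskip
{\em Step 5. Construction of $\tau$.}

By Step 4, $I^5P(X)$ lies in the span of the classes $[\sigma]=\sigma_*[S^i]$ of central maps $\sigma\colon S^i\longrightarrow X$. By Lemma \ref{l:Z}, only odd $i$ contribute. Among all maps $\tau\colon T\longrightarrow X$ from products of odd spheres, choose one for which $U=\tau_*P(T)$ has maximal dimension. Let $\sigma$ be central, with $i$ odd and with $\mu$, $g$ and $G=P(g)$ as before. For $j\geq1$, the map
\[
T\times S^i\longrightarrow X,\qquad(x,y)\mapsto\mu(g^{j-1}\tau(x),y),
\]
sends $P(T\times S^i)$ onto $G^jU+\Q[\sigma]$. By maximality, $G^{-j}[\sigma]\in U$ for all $j\geq1$. Then $[\sigma]\in U$ by (P3), and so $W(X)\subseteq U$.
\end{proof}

\begin{cor}\label{c:realize}
For manifolds $Y$ and $X$ there is an integer $L_0\geq1$ such that every linear map $u\colon P(Y)\longrightarrow W(X)$ with $u\Lambda(Y)\subseteq L_0\Lambda(X)$ is induced by a map $Y\longrightarrow X$.
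\end{cor}

\begin{proof}
Apply Serre's theorem to the fundamental class on a large finite skeleton of $K(\Z,i)$. For each odd $i$, we get $n_i\geq1$ such that every class in $n_iH^i(Y;\Z)$ comes from a map $Y\longrightarrow S^i$. Fix a linear section $\rho\colon W(X)\longrightarrow P(T)$ of $\tau_*$. If $L_0$ is sufficiently divisible, then the coordinate of $\rho u$ belonging to a sphere $S^i$ of $T$ lies in $n_i\Hom(\Lambda_i(Y),\Z)$. It is therefore the restriction of a class in $n_iH^i(Y;\Z)$. So $\rho u$ is induced by a map $Y\longrightarrow T$, which we compose with $\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Fix an integer $L_0$ for which Corollary \ref{c:realize} holds both for maps $M\longrightarrow N$ and for maps $N\longrightarrow M$. It depends only on $M$ and $N$. Let $f$ be a self-map of $M\times N$ of degree $d$; we may assume that $d\neq0$. We are free to replace $f$ by an iterate. Hence we may assume that, on $\Lambda(M)\oplus\Lambda(N)$, the operator $F$ is idempotent modulo $L_0$ and is the identity modulo some prime. The second property makes $A$ and $E$ invertible over $\Q$. Thus $a$ and $e$ have non-zero degree, and $b$ and $c$ are central.

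\smallskip
{\em Step 1. The subspaces on which $f$ mixes the factors.}
Put $P^0_M=P(M)$, $P^0_N=P(N)$, and
\[
P^{j+1}_M=\Q[A]BP^j_N,\qquad P^{j+1}_N=\Q[E]CP^j_M.
\]
These are decreasing sequences of graded subspaces, invariant under $A$ and $E$ respectively. They stabilize at subspaces $V_M$ and $V_N$ with
\begin{equation}\label{eq:V}
V_M=\Q[A]BV_N,\qquad V_N=\Q[E]CV_M.
\end{equation}
In particular, $V_M$ and $V_N$ are non-zero in the same degrees. The maps $a^ibe^jc$ are central, so $V_M\subseteq I(M)V_M$. Hence $V_M\subseteq W(M)$, and likewise $V_N\subseteq W(N)$.

The operator $F$ preserves the filtration by the $P^j_M\oplus P^j_N$, and acts as $A\oplus E$ on its successive quotients. So (\ref{eq:det}) becomes
\begin{equation}\label{eq:d}
d=\kappa_M\kappa_N\delta,\quad\text{where}\quad
\kappa_M=\frac{\deg a}{\det(A|V_M)},\quad\kappa_N=\frac{\deg e}{\det(E|V_N)},\quad\delta=\det(F|V_M\oplus V_N).
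\end{equation}
Let $\Lambda_M=V_M\cap\Lambda(M)$ and $\Lambda_N=V_N\cap\Lambda(N)$. They are direct summands of $\Lambda(M)$ and $\Lambda(N)$. Fix $r\geq1$ at least as large as their ranks. By the Cayley--Hamilton theorem and (\ref{eq:V}),
\[
U_M:=\Z[A]B\Lambda_N=\sum_{j=0}^{r-1}A^jB\Lambda_N
\]
has finite index in $\Lambda_M$. Put $\mathcal U_M=L_0\Hom(\Lambda_M,U_M)$, a right ideal of finite index in $\End\Lambda_M$. Define $U_N$ and $\mathcal U_N$ symmetrically.

\smallskip
{\em Step 2. A supply of self-maps.}
Say that a self-map $g$ of $M$ has {\em weight} $n\geq0$ if
\[
(P(g)-A^n)P^j_M\subseteq P^{j+1}_M\quad\text{for all }j\geq0.
\]
The identity has weight $0$, and weights add under composition. A map of weight $n$ preserves $\Lambda_M$. Let $\mathcal G_M(n)\subseteq\End\Lambda_M$ be the set of operators obtained in this way. Since $P^1_M\subseteq Z(M)$, we can compare $g$ with $a^n$ in Lemma \ref{l:Z}(c). This gives $\deg g=\kappa_M^n\det(P(g)|V_M)$, and so
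\begin{equation}\label{eq:weight}
\kappa_M^n\det G\in D(M)\quad\text{for all }G\in\mathcal G_M(n).
\end{equation}

Call a map $h\colon M\longrightarrow N$ {\em admissible} if $P(h)P^j_M\subseteq P^j_N$ for all $j$. The constant map and the maps $e^ic$ are admissible. If $g$ has weight $n$ and $h$ is admissible, then
\begin{equation}\label{eq:rule}
x\mapsto f_M(g(x),h(x))\quad\text{induces }AP(g)+BP(h)\text{ and has weight }n+1.
\end{equation}
We deduce that
\begin{equation}\label{eq:perturb}
A^r\mathcal G_M(n)+\mathcal U_M\subseteq\mathcal G_M(n+r).
\end{equation}
Indeed, since $\Lambda_M$ is free, any element of $\mathcal U_M$ can be written as $\sum_{j<r}A^jBu_j$ with $u_j\in L_0\Hom(\Lambda_M,\Lambda_N)$. Extend $u_j$ by zero on a complement of $\Lambda_M$ in $\Lambda(M)$. By Corollary \ref{c:realize}, the extension is induced by a map $h_j$, and $h_j$ is admissible because $P(h_j)$ has image in $V_N$. Now apply (\ref{eq:rule}) with $h_{r-1},\dots,h_0$ in turn. The same definitions and statements apply to $N$.

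\smallskip
{\em Step 3. Matching the prime divisors.}
Choose a positive multiple $L$ of $\delta$ with $L\End\Lambda_M\subseteq\mathcal U_M$ and $L\End\Lambda_N\subseteq\mathcal U_N$. From now on all operators are restricted to $\Lambda_M$ and $\Lambda_N$, the index $i$ runs over the degrees in which these lattices are non-zero, and $\det_i$ is the determinant in degree $i$. Put $\delta_i=\det_iF$, so that $\delta=\prod_i\delta_i$.

Choose $t\geq1$ such that $A^t$ and $E^t$ are idempotent modulo $L$, and put
\[
G=A^{Lt}+\sum_{j=1}^{L-1}A^{jt-1}BE^{t-1}C.
\]
Starting from the identity and applying (\ref{eq:rule}) $Lt$ times, with $h$ constant or equal to $e^{t-1}c$, we see that $G\in\mathcal G_M(Lt)$. We claim that there are $u\in\mathcal U_M$ and $u'\in\mathcal U_N$ such that
\[
G_M=A^rG+u\qquad\text{and}\qquad G_N=E^r+u'
\]
satisfy, for every $i$ and every prime $p\mid L$,
\begin{equation}\label{eq:primes}
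p\mid{\det}_iG_M\cdot{\det}_iG_N\iff p\mid\delta_i.
\end{equation}
By the Chinese remainder theorem, we may choose $u$ and $u'$ for one degree and one prime at a time. So fix $i$ and $p$, and compute in degree $i$ modulo $p$.

Suppose that $p\mid\delta_i$. Take $u=u'=0$. If $A$ or $E$ is singular, we are done. Otherwise $A^t=1$ and $E^t=1$, so $G=1-A^{-1}BE^{-1}C$. Its determinant is $\delta_i/(\det_iA\det_iE)=0$.

Suppose that $p\nmid\delta_i$ and $p\mid L_0$. Then $F$ is idempotent and invertible, hence the identity. With $u=u'=0$, both $G_M$ and $G_N$ are the identity.

Finally, suppose that $p\nmid\delta_iL_0$. Let $\bar U$ be the image of $U_M$ in $\bar\Lambda=\Lambda_M/p\Lambda_M$. As $F$ is surjective, $A\bar\Lambda+\bar U=\bar\Lambda$, so $A$ is invertible on $\bar\Lambda/\bar U$. For every $u$, the operator $G_M$ preserves $\bar U$ and acts on $\bar\Lambda/\bar U$ as a power of $A$. Since $p\nmid L_0$, every linear map $\bar\Lambda\longrightarrow\bar U$ is the reduction of an element of $\mathcal U_M$. So we can make $G_M$ the identity on $\bar U$, and then it is invertible. The same argument applies to $G_N$. This proves (\ref{eq:primes}).

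\smallskip
{\em Step 4. Matching the determinants.}
Each prime divisor of $\delta_i$ divides $L$, and divides $\delta_i^2$ at least twice. By (\ref{eq:primes}), we can therefore write $\delta_i^2=\alpha_i\alpha_i'$ with positive integers $\alpha_i,\alpha_i'$ such that, for all primes $p\mid L$,
\[
p\mid\alpha_i\iff p\mid{\det}_iG_M,\qquad p\mid\alpha_i'\iff p\mid{\det}_iG_N.
\]
Put $n=r+Lt$, so that $G_M\in\mathcal G_M(n)$ by (\ref{eq:perturb}). If $k$ is a sufficiently divisible positive multiple of $2nr$, then
\[
{\det}_i\bigl(G_M^{k/n}\bigr)\equiv\alpha_i^{k/2}\pmod{L^r}\quad\text{for all }i,
\]
because modulo each prime power dividing $L^r$ the two sides are both $0$ or both $1$.

If $S$ is an integer $q\times q$ matrix with $q\geq1$, and $z\in\Z$, then some matrix congruent to $S$ modulo $L$ has determinant $\det S+zL^q$. To see this, make $S$ diagonal by multiplying on both sides with elements of $\mathrm{SL}_q(\Z)$, and then add $L$ to the entries $(j,j+1)$ and $(-1)^{q-1}zL$ to the entry $(q,1)$. Applying this in each degree, we find $w\in L\End\Lambda_M$ with $\det_i(G_M^{k/n}+w)=\alpha_i^{k/2}$ for all $i$. Moreover,
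\[
G_M^{k/n}+w=A^r\bigl(GG_M^{k/n-1}\bigr)+\bigl(uG_M^{k/n-1}+w\bigr)\in A^r\mathcal G_M(k-r)+\mathcal U_M\subseteq\mathcal G_M(k).
\]
By (\ref{eq:weight}), $\kappa_M^k\prod_i\alpha_i^{k/2}\in D(M)$. The same argument for $N$, with the identity in place of $G$ and $r$ in place of $n$, gives $\kappa_N^k\prod_i(\alpha_i')^{k/2}\in D(N)$ for all sufficiently divisible $k$. By (\ref{eq:d}), the product of these two degrees is $(\kappa_M\kappa_N\delta)^k=d^k$. \qed

\subsection{Proof of Theorem \ref{t:factors}}

For an automorphism $f$ of $M\times N$, we put $f'=f^{-1}$ and mark its components and blocks with primes. Thus
\begin{equation}\label{eq:inverse}
\begin{gathered}
AA'+BC'=1,\qquad A'A+B'C=1,\qquad C'B+E'E=1,\\
AB'=-BE',\qquad CA'=-EC',\qquad C'A=-E'C.
\end{gathered}
\end{equation}

\begin{lem}\label{l:exchange}
Let $f$ be an automorphism of $M\times N$.
\begin{itemize}
\item[(a)] $BE'$ has image in $Z(M)$, and $CA'$ has image in $Z(N)$.
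\item[(b)] Suppose that $BC'$ has no eigenvalues other than $0$ and $1$. Let $P(M)=K_0\oplus K_1$ and $P(N)=K_0'\oplus K_1'$ be the decompositions into generalized eigenspaces of $BC'$ and $C'B$. Then $M$ and $N$ have a common factor $R$ with $P(R)\cong K_1$. Moreover, $M\times N$ has an automorphism $\sigma$ of degree $(-1)^{\dim R}$ such that $P(\sigma)$ is the identity on $K_0\oplus K_0'$ and exchanges $K_1'$ and $K_1$ by $B|K_1'$ and its inverse.
\end{itemize}
\end{lem}

\begin{proof}
(a) The morphism $\mu(x,y)=f_M(f'_M(x,*),f'_N(x,y))$ satisfies $\mu(-,*)=\id$ and $\mu(*,-)=be'$, so Lemma \ref{l:Z}(b) applies. The second statement is symmetric.

(b) For an endomorphism $\psi$ of an object $X$ and large $j$, Fitting's lemma splits $H^*(X)$ into the subalgebra $\operatorname{im}(\psi^*)^j$ and the ideal $\ker(\psi^*)^j$. This defines a retract $X_\psi$ of $X$. The space $P(X_\psi)$ is the stable image of $P(\psi)$, and the retraction induces the projection along the stable kernel.

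Since $AA'=1-BC'$, we have $P(M_{aa'})=K_0$ and $P(M_{bc'})=K_1$. The two retractions give a morphism $M\longrightarrow M_{aa'}\times M_{bc'}$ that is bijective on $P$. The morphism $(x,x')\mapsto f_M(a'(x),c'(x'))$ in the opposite direction is also bijective on $P$. By (P2), both are surjective on algebras, so both are isomorphisms. In the same way $N\cong N_{c'b}\times N_{e'e}$. Next, $b$ and $c'$ give morphisms in both directions between $N_{c'b}$ and $M_{bc'}$ that are bijective on $P$, and so they too are isomorphisms. Take $R=M_{bc'}$, identify it with $N_{c'b}$ by means of $b$, and let $\sigma$ exchange the two copies of $R$.
\end{proof}

Assume now that $M$ and $N$ have no common factor of odd dimension. By Lemma \ref{l:Z}(a),
\begin{equation}\label{eq:disjoint}
\text{in each degree, at least one of $Z(M)$ and $Z(N)$ vanishes.}
\end{equation}
If a self-map has invertible blocks $A$ and $E$, then in each degree $B$ or $C$ vanishes. By (\ref{eq:det}), the degree of such a map belongs to $D(M)\cdot D(N)$. Let $f$ be any self-map of degree $d\neq0$.

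\smallskip
(a) By (\ref{eq:inverse}), $BC'-(BC')^2=BC'AA'=-(BE')(CA')$. This vanishes by Lemma \ref{l:exchange}(a) and (\ref{eq:disjoint}), so $BC'$ is idempotent. As there is no non-trivial common factor, Lemma \ref{l:exchange}(b) gives $BC'=0$. Then $AA'=1$, and $E'E=1-C'B$ is unipotent. So $A$ and $E$ are invertible, and $d\in D(M)\cdot D(N)$.

\smallskip
(b) Put $Z=Z(M\times N)$ and $\bar P=Z\oplus(P(M\times N)/Z)$. Every endomorphism that preserves $Z$ acts on $\bar P$. By Lemma \ref{l:Z}(c), the degree of an automorphism is determined by this action. Let $\epsilon$ be the projection of $\bar P$ onto the part coming from $M$, along the part coming from $N$. The off-diagonal blocks of $F\epsilon F^{-1}$ are $-BE'$ and $CA'$. They vanish on $\bar P$, by Lemma \ref{l:exchange}(a) and (\ref{eq:disjoint}). Applying this to all powers of $f$, we see that the projections $F^j\epsilon F^{-j}$, $j\in\Z$, commute on $\bar P$. Call their non-zero joint eigenspaces {\em pieces}. Each piece lies in the $M$-part or in the $N$-part, and $F$ permutes the pieces. So, for $t=(\dim\bar P)!$, the operator $F^t$ commutes with $\epsilon$.

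Let $\mathcal S\subseteq\End\bar P$ be the smallest set that contains $F^{\pm1}$ and is closed under composition and under
\begin{equation}\label{eq:mix}
(\alpha,\beta)\mapsto\epsilon\alpha+(1-\epsilon)\beta.
\end{equation}
For morphisms or maps, this operation is $(\phi,\psi)\mapsto(\phi_M,\psi_N)$. By induction, each $\alpha\in\mathcal S$ commutes with $F^t$ and is induced by an endomorphism preserving $Z$. Also by induction, $F^{jt}\alpha$ is induced by a continuous map preserving $Z$, once $j$ is at least the number of occurrences of $F^{-1}$ in an expression for $\alpha$.

The projections that can replace $\epsilon$ in (\ref{eq:mix}) without leaving $\mathcal S$ are closed under conjugation by $F^{\pm1}$, under complements, and under products of commuting projections. Hence they include the projections $\epsilon_\nu$ onto the pieces, and $\mathcal S$ contains all operators $\sum_\nu\epsilon_\nu F^{n_\nu}$ with $n_\nu\in\Z$.

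Fix $0\leq i<t$. In each $F$-orbit of pieces, $F^i$ moves as many pieces from the $M$-part to the $N$-part as it moves in the other direction. Pair the former with the latter. Let $S\in\mathcal S$ be the involution that exchanges the two pieces of each pair, by a power $F^n$ with $0<n<t$ and its inverse, and is the identity on the other pieces. Then $F^iS$ commutes with $\epsilon$.

Let $\phi$ be an automorphism inducing $S$. The operators $BC'$ and $C'B$ formed from the blocks of $\phi^{\pm1}$ act on $\bar P$ as the projections onto the paired pieces of the $M$-part and of the $N$-part. So Lemma \ref{l:exchange}(b) applies to $\phi$, and the resulting $\sigma$ also induces $S$. Since common factors have even dimension, $\deg\phi=\deg\sigma=1$.

For all large $j$, the operator $F^{jt+i}S$ is thus induced by a continuous map of degree $d^{jt+i}$. The diagonal blocks of this map are invertible, because $F^{jt+i}S$ is invertible and commutes with $\epsilon$. Hence $d^{jt+i}\in D(M)\cdot D(N)$. The expression for $S$ depends only on $i$, on the permutation of the pieces, and on which pieces lie in the $M$-part. There are finitely many possibilities, so the lower bound on $j$ can be chosen independently of $f$ and $i$. \qed

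\subsection{Proof of Theorem \ref{t:nondom}}

If $m=1$, then $D(M)=\Z$ and there is nothing to prove. Let $m\geq2$, and let $\omega\in H^m(M)$ be the fundamental class. By Thom's theorem~\cite{Thom}, rational homology is spanned by images of fundamental classes of manifolds. As in~\cite{Neo}, it follows that the pull-back of $\omega$ under a map $Y\times Y'\longrightarrow M$ has no K\"unneth component of bidegree $(m-i,i)$ with $0<i<m$.

We first show that $I(M)=0$. Otherwise there are a central self-map $\beta=\mu(*,-)$ and $\xi\in P_i(M)$ with $\beta_*\xi\neq0$. The derivation (\ref{eq:theta}) then satisfies $\theta(v)=1$ for some $v$, and $\theta(v\omega)=0$ forces $\theta(\omega)\neq0$. So $\mu^*\omega$ has a component of bidegree $(m-i,i)$, and therefore $i=m$. Hence $[M]$ is primitive and $\deg\beta\neq0$, which gives $[M]\in W(M)$. By Proposition \ref{p:spheres}, $M$ receives a map of non-zero degree from $S^m$, and thus from $S^1\times S^{m-1}$. This is a contradiction.

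Now let $f$ be a self-map of $M\times N$ of degree $d$. We have $f_M^*\omega=(\deg a)\,\omega\times1+1\times b^*\omega$. Multiplying by the pull-back of the fundamental class of $N$ under $f_N$, we obtain
\[
d=\deg a\cdot\deg e+\deg\phi,\qquad\text{where }\phi(x,y)=(b(y),f_N(x,y)).
\]
If $\deg\phi=0$, which is automatic under (B), then $d\in D(M)\cdot D(N)$. Suppose that $\deg\phi\neq0$. We have $P(\phi)=\left(\begin{smallmatrix}0&B\\C&E\end{smallmatrix}\right)$, and primes will now refer to the inverse of $\phi$. By (\ref{eq:inverse}), $BC'=1$ and $B'C=1$.

We claim that $A'=0$. For $j\geq1$, let $(A_j\ B_j)$ be the first block row of $P(\phi)^j$. The map $(x,x')\mapsto(\phi^j)_M(x',c(x))$ shows that $A_j\in I(M)=0$ whenever $B_jC$ is invertible. For each prime $\ell\nmid\det P(\phi)$, choose $j\geq1$ with $P(\phi)^j\equiv P(\phi)^{-1}\pmod\ell$. Then $B_jC\equiv1$, and so $A'\equiv A_j=0\pmod\ell$. This holds for infinitely many $\ell$, which proves the claim.

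It follows that $EC'=-CA'=0$. As $C'\neq0$, the block $E$ is singular, so $\deg e=0$ and $d=\deg\phi$. Lemma \ref{l:exchange}(b) applies to $\phi$ with $K_0=0$, that is, with $R=H^*(M)$. It gives an automorphism $\sigma$ of degree $(-1)^m$ such that
\[
P(\phi)P(\sigma)=\begin{pmatrix}0&B\\C&E\end{pmatrix}\begin{pmatrix}0&B\\C'&1-C'B\end{pmatrix}=\begin{pmatrix}1&0\\0&CB+E\end{pmatrix}.
\]
The right side is induced by $\id\times h$, where $h$ is the self-map $y\mapsto f_N(b(y),y)$ of $N$. By Lemma \ref{l:Z}(c), $(-1)^md=\deg h\in D(N)$. This proves the inclusion. Finally, $(-1)^mD(N)\subseteq D(M)\cdot D(N)$ if $m$ is even or $-1\in D(M)\cup D(N)$. \qed

\subsection{Proof of Corollary \ref{c:main}}

In both parts, one implication follows from (\ref{eq:incl}).
\begin{itemize}
\item[(a)] Let $p$ divide a non-zero $d\in D(M\times N)$. By Theorem \ref{t:main}, $d^k=d_1d_2$ with $d_1\in D(M)$ and $d_2\in D(N)$. Both are non-zero, and $p$ divides one of them.
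\item[(b)] Apply Theorem \ref{t:factors}(b) with $d=-1$ and $k$ odd. For the assertion about $\chi(M)$, note that a factor of $M$ has one-dimensional socle, because $H^*(M)$ does. It therefore satisfies Poincar\'e duality. If its dimension is odd, then its Euler characteristic vanishes, and so does $\chi(M)$. \qed
\end{itemize}

\section{Examples}

\subsection{Nilmanifolds and the proof of Theorem \ref{t:sharp}}

We use lattices in products of Heisenberg groups, whose centers are tied together by congruences modulo $3$.

Let $K=\prod_jK_j$ be a finite product of number fields, and let $R=\prod_jR_j$ be a product of orders $R_j\subset K_j$. Choose integers $r_j\geq1$ and a lattice $U$ with $3R\subseteq U\subset K$. On $Y=\prod_jR_j^{r_j}$, the standard bilinear forms define a pairing $x\cdot y\in R$. The set $\Gamma=Y\times Y\times U$, with the multiplication
\[
(x,y,u)(x',y',u')=(x+x',\ y+y',\ u+u'+3x\cdot y'),
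\]
is a finitely generated torsion-free nilpotent group, and so it is the fundamental group of a nilmanifold. The commutator subgroup $3R$ has finite index in $U$. Hence an endomorphism of $\Gamma$ induces endomorphisms $\psi$ of $U$ and $\phi$ of $\Gamma/U$. It extends to the ambient nilpotent Lie group, so the corresponding self-map has degree $\det\phi\cdot\det\psi$. Let $K^{(r)}$ be the product of the $K_j$ with $r_j=r$.

\begin{lem}\label{l:nil}
If this degree is non-zero, then $\psi(u)=\lambda\tau(u)$, where $\lambda\in K^\times$ and $\tau$ is an algebra automorphism of $K$ preserving each $K^{(r)}$. The degree is
\[
\pm\prod_r\det(\psi|K^{(r)})^{r+1}.
\]
\end{lem}

\begin{proof}
The commutator is an alternating form $\Omega$ on $\Gamma/U$ with values in $U$, and $\psi\circ\Omega=\phi^*\Omega$. Write $K\otimes\C=\prod_\sigma\C$, where $\sigma$ runs over the complex embeddings of the $K_j$, and put $r_\sigma=r_j$ accordingly. For a linear functional $t=(t_\sigma)$ on $K\otimes\C$, the Pfaffian of $t\circ\Omega$ is a fixed non-zero multiple of $\prod_\sigma t_\sigma^{r_\sigma}$. Therefore
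\[
\prod_\sigma(t\circ\psi)_\sigma^{r_\sigma}=\det\phi\cdot\prod_\sigma t_\sigma^{r_\sigma}.
\]
By unique factorization of polynomials, the invertible matrix $\psi\otimes\C$ is monomial, and its permutation preserves the numbers $r_\sigma$. Comparing coefficients gives $\det\phi=\pm\prod_r\det(\psi|K^{(r)})^r$. Put $\lambda=\psi(1)$. Then $\tau=\lambda^{-1}\psi$ becomes a permutation matrix over $\C$, so it is an algebra automorphism.
\end{proof}

Fix $s\geq1$. Let $\pi$ be a root of $z^s-3$, let $i=\sqrt{-1}$, and put
\[
J=3\Z+\Z i\subset\Z[i],\qquad\eta=16s^2,\qquad\xi=8s^2+1,\qquad\zeta=16s^2+5s.
\]
Define $M$ by $R=\Z\times\Z[i]$, by the numbers $(r_j)=(\eta-1,\xi-1)$, and by
\[
U_M=\{(w,z_0)\in\Z\times\Z[i]\mid w\equiv\operatorname{Re}z_0\bmod3\}.
\]
Define $N$ by $R=\Z[i]^s\times\Z[\pi]$, by the numbers $(r_j)=(\xi-1,\dots,\xi-1,\zeta-1)$, and by
\[
U_N=\Bigl\{(z_1,\dots,z_s,w')\in J^s\times\Z[\pi]\ \Bigm|\ w'\equiv\sum_{j=1}^s(\operatorname{Im}z_j)\pi^{j-1}\bmod3\Z[\pi]\Bigr\}.
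\]
Then $M\times N$ is a nilmanifold of the same kind, with $U=U_M\times U_N$. The operator
\[
\psi(w,z_0;\ z_1,\dots,z_s,w')=(3w,z_s;\ 3z_0,z_1,\dots,z_{s-1},\pi w')
\]
preserves $U$. It has the form $\lambda\tau$, where $\tau$ permutes the $s+1$ copies of $\Z[i]$ cyclically and $\lambda=(3,1;3,1,\dots,1,\pi)$. So it extends to the endomorphism $(x,y,u)\mapsto(\lambda\tau x,\tau y,\psi u)$ of $\Gamma$. By Lemma \ref{l:nil}, we obtain a degree
\[
d=\pm3^{\eta+2\xi+\zeta}\in D(M\times N).
\]

We now bound the $3$-adic valuation $v$ of the non-zero degrees of $M$ and $N$. Since $3$ is inert in $\Z[i]$, the determinant of an invertible operator $z\mapsto\lambda z$ or $z\mapsto\lambda\bar z$ on $\Q(i)$ has even valuation.

For a self-map of $M$ of degree $d_M\neq0$, Lemma \ref{l:nil} gives $\psi=\psi_1\times\psi_2$, where $\psi_1$ and $\psi_2$ preserve the projections $\Z$ and $\Z[i]$ of $U_M$. Put $n_1=v(\det\psi_1)$ and $2n_2=v(\det\psi_2)$. If $n_1>0$, the congruence defining $U_M$ shows that $\psi_2\Z[i]\subseteq J$. Hence
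\begin{equation}\label{eq:vM}
v(d_M)=\eta n_1+2\xi n_2,\qquad n_1\geq0,\quad n_2\geq\min(n_1,1).
\end{equation}

For a self-map of $N$ of degree $d_N\neq0$, we have $\psi=\psi_3\times\psi_4$, where $\psi_3$ and $\psi_4$ preserve the projections $J^s$ and $\Z[\pi]$ of $U_N$. Here $\psi_3$ is a monomial $s\times s$ matrix, whose non-zero entries are operators $J\longrightarrow J$ of the form above. Put $2n_3=v(\det\psi_3)$ and $n_4=v(\det\psi_4)$. The prime $3$ is totally ramified in $\Q(\pi)$, with uniformizer $\pi$. So every element of $\psi_4\Z[\pi]$ has $\pi$-adic valuation at least $n_4$, and its coefficient of $\pi^{j-1}$ is divisible by $3$ for $j\leq\min(n_4,s)$. For these $j$, the congruence defining $U_N$ shows that the non-zero entry in row $j$ of $\psi_3$ sends $J$ into $3\Z[i]$, which has index $3$ in $J$. The determinant of that entry is then divisible by $3$, hence by $9$. Thus
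\begin{equation}\label{eq:vN}
v(d_N)=2\xi n_3+\zeta n_4,\qquad n_4\geq0,\quad n_3\geq\min(n_4,s).
\end{equation}

Suppose that $\pm d^k=d_Md_N$ with $1\leq k\leq s$, and put $n=n_2+n_3$. Comparing valuations gives
\[
16s^2(n_1+n+n_4)+2n+5sn_4=16s^2\cdot3k+(2+5s)k.
\]
Since $(2+5s)k<16s^2$, we have $n_1+n+n_4\leq3k$. Then $2n+5sn_4\leq15s^2$, so
\[
n_1+n+n_4=3k\qquad\text{and}\qquad2(n-k)=5s(k-n_4).
\]
As $|2(n-k)|\leq4k<5s$, we conclude that $n_1=n=n_4=k$. But then (\ref{eq:vM}) and (\ref{eq:vN}) give $n=n_2+n_3\geq1+k$. This contradiction proves Theorem \ref{t:sharp}. \qed

\subsection{Applications}

The hypothesis of Theorem \ref{t:factors}(a) can often be read off from Betti numbers.

\begin{ex}
If the total Betti numbers of $M$ and $N$ are coprime, then there is no non-trivial common factor, so $D(M\times N)=D(M)\cdot D(N)$. For instance,
\[
D(\CP^2\times N)=\{j^2d\mid j\in\Z,\ d\in D(N)\}
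\]
whenever the total Betti number of $N$ is not divisible by $3$. Here $\CP^2$ is dominated by $S^2\times S^2$, and $N$ may be dominated by products as well.
\end{ex}

In the last two examples the second factor is unrestricted.

\begin{ex}
The manifold $\CP^{2n}$ is strongly chiral and has non-zero Euler characteristic. By Corollary \ref{c:main}(b), $\CP^{2n}\times N$ is strongly chiral for every strongly chiral $N$. Likewise, all Cartesian powers of a strongly chiral manifold with non-zero Euler characteristic are strongly chiral.
\end{ex}

\begin{ex}
A hyperbolic manifold $M$ is not dominated by products~\cite{KL}, and $D(M)\subseteq\{-1,0,1\}$ because its simplicial volume is positive. Theorem \ref{t:nondom} gives
\[
D(N)\subseteq D(M\times N)\subseteq D(N)\cup(-D(N))
\]
for every manifold $N$. The second inclusion is an equality if $M$ is not strongly chiral. The first is an equality if $M$ is strongly chiral and of even dimension.
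\end{ex}

\begin{thebibliography}{99}

\bibitem{BCM} J. N. S. Bidwell, M. J. Curran and D. J. McCaughan, {\em Automorphisms of direct products of finite groups}, Arch. Math. (Basel) {\bf 86} (2006), 481--489.

\bibitem{Bou} A. K. Bousfield, {\em The localization of spaces with respect to homology}, Topology {\bf 14} (1975), 133--150.

\bibitem{CMVV} C. Costoya, V. Mu\~noz, B. Valverde-Morales and A. Viruel, {\em Realizing additive monoids as mapping degree sets}, arXiv:2607.27993.

\bibitem{Got} D. H. Gottlieb, {\em Evaluation subgroups of homotopy groups}, Amer. J. Math. {\bf 91} (1969), 729--756.

\bibitem{HMR} P. Hilton, G. Mislin and J. Roitberg, {\em Localization of nilpotent groups and spaces}, North-Holland Math. Studies 15, North-Holland, 1975.

\bibitem{Ho} C. Horst, {\em A cancellation theorem for Artinian local algebras}, Math. Ann. {\bf 276} (1987), 657--662.

\bibitem{KL} D. Kotschick and C. L\"oh, {\em Fundamental classes not representable by products}, J. London Math. Soc. {\bf 79} (2009), 545--561.

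\bibitem{MM} J. W. Milnor and J. C. Moore, {\em On the structure of Hopf algebras}, Ann. of Math. {\bf 81} (1965), 211--264.

\bibitem{Mue} D. M\"ullner, {\em Orientation reversal of manifolds}, Algebr. Geom. Topol. {\bf 9} (2009), 2361--2390.

\bibitem{Neo} C. Neofytidis, {\em Degrees of self-maps of products}, Int. Math. Res. Not. IMRN (2017), no. 22, 6977--6989; arXiv:1512.03409.

\bibitem{NWW} C. Neofytidis, S. Wang and Z. Wang, {\em Realising sets of integers as mapping degree sets}, Bull. Lond. Math. Soc. {\bf 55} (2023), 1700--1717; arXiv:2109.13790.

\bibitem{Op} J. Oprea, {\em Decomposition theorems in rational homotopy theory}, Proc. Amer. Math. Soc. {\bf 96} (1986), 505--512.

\bibitem{Sak} T. Sakurai, {\em Tensor factorization of local algebras}, arXiv:2609.38323.

\bibitem{Sano} K. Sano, {\em Dynamical degree and arithmetic degree of endomorphisms on product varieties}, arXiv:1604.04174.

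\bibitem{Ser} J.-P. Serre, {\em Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of Math. {\bf 58} (1953), 258--294.

\bibitem{Thom} R. Thom, {\em Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. {\bf 28} (1954), 17--86.

\end{thebibliography}

\end{document}
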